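\documentclass[aps,prd,onecolumn,groupedaddress]{revtex4-1}
\usepackage{amssymb,amsmath}
\begin{document}

\title{Angular Momentum of the Elementary Excitations in a BEC with
Isotropic Harmonic Trap: Spacing Laws for Every Scattering Length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how the excitation frequencies $\omega_{n,l}$ of a condensate
in an isotropic harmonic trap depend on the angular momentum $l$. The
Bogoliubov equations are taken around the exact Gross--Pitaevskii
ground state, with no Thomas--Fermi approximation. We prove that, for
every positive scattering length and in units of the trap frequency,
the surface modes obey
$\sqrt{(l+1)/l}\,\omega_{0,l}<\omega_{0,l+1}<\omega_{0,l}+1$ for
$l\geq1$. Both bounds are optimal: the first is approached in the
hydrodynamic limit and the second in the ideal gas. We also prove
that, on every radial branch, $\omega_{n,l+1}^2-\omega_{n,l}^2$
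exceeds a positive constant which does not depend on $n$, on $l$, or
on the interaction. The threshold that has been conjectured for the
appearance of $l$ in the frequencies therefore does not exist.
\end{abstract}

\maketitle

\section{\bf Introduction}

The elementary excitations of a Bose--Einstein condensate (BEC) govern
its thermodynamics at low temperature, and their dependence on the
angular momentum fixes the Landau critical frequency of rotation
\cite{Pethick,Dalfovo}. They are usually computed either from
superfluid hydrodynamics or from the Bogoliubov equations
\cite{Bogoliubov}. Both methods start from the Gross--Pitaevskii
equation. We measure frequencies in units of the trap frequency and
lengths in units of the oscillator length $\tilde l$. For $N$ atoms
with scattering length $a>0$ the equation is then
\begin{equation}
i\partial_t\psi=\Bigl(-\tfrac12\nabla^2+\tfrac12r^2+|\psi|^2\Bigr)\psi,
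\qquad \int|\psi|^2d^3r=4\pi Na/\tilde l. \label{gp}
\end{equation}

The hydrodynamic method discards the quantum pressure and is meant for
$Na/\tilde l\to\infty$. It leads to the spectrum of Stringari
\cite{Stringari}, which is to be compared with that of the ideal gas,
\begin{equation}
\omega_{n,l}^2=2n^2+2nl+3n+l\quad(\mbox{hydrodynamics}),\qquad
\omega_{n,l}=2n+l\quad(\mbox{ideal gas}). \label{limits}
\end{equation}
Here $n=0,1,\dots$ numbers the frequencies of angular momentum $l$ in
increasing order, and the modes with $n=0$ are called surface modes.
At a fixed interaction the hydrodynamic formula fails once $l$ is
large \cite{Dalfovo}, so it cannot settle how the true frequencies
vary with $l$.

Between the two limits less is known. The dipole frequency is exactly
$\omega_{0,1}=1$ \cite{Stringari,Rokhsar}. A sum rule bounds each
surface frequency from above \cite{Stringari}, but separate upper
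bounds do not control the distance between two levels. The crossover
between the two formulas (\ref{limits}) has been followed numerically
\cite{Dalfovo}, and corrections to the hydrodynamic one have been
derived for large clouds \cite{Feder,Khawaja}. We know of no published
result that bounds the spacing of the exact levels in $l$ for all
values of the interaction.

Camacho \cite{Camacho} addressed this question by means of series
solutions of the Bogoliubov equations. He obtained frequencies
independent of $l$ when $(Na/\tilde l)^{2/5}<\sqrt{20}$, and
conjectured that the frequencies depend on the angular momentum only
above a threshold in $Na/\tilde l$.

We shall prove two results, both valid for every $Na/\tilde l>0$. The
first is a two-sided spacing law for the surface modes,
\begin{equation}
\sqrt{\frac{l+1}{l}}\;\omega_{0,l}<\omega_{0,l+1}<\omega_{0,l}+1,
\qquad l=1,2,\dots \label{main1}
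\end{equation}
For each $l$, neither the factor on the left nor the constant on the
right can be improved. The second result covers the whole spectrum.
If $\lambda=l(l+1)>0$ is treated as a continuous parameter, every
branch $\omega=\omega_{n,l}$ satisfies, except possibly at isolated
values of $\lambda$,
\begin{equation}
\frac{\omega^2}{58\omega^2+22\lambda+102}\leq
\frac{\partial\omega^2}{\partial\lambda}\leq\frac{2\omega^2}{\lambda}.
\label{main2}
\end{equation}
As a consequence,
\begin{equation}
\omega_{n,l+1}^2-\omega_{n,l}^2>\frac1{100},\qquad n,l=0,1,2,\dots
\label{main3}
\end{equation}
The constants in (\ref{main2}) and (\ref{main3}) are not optimal.
Their significance is that they do not involve $Na/\tilde l$.

The idea of deriving inequalities between levels from the sign of
logarithmic derivatives of a nodeless solution comes from the work of
Grosse and Martin on the Schr\"odinger equation \cite{Grosse}. Their
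theorems do not apply here, since we deal with two coupled equations
whose potentials are known only implicitly. The properties of the
potentials that we need will be extracted from the exact dipole mode.

\section{\bf Bogoliubov Equations}

The energy associated with (\ref{gp}) has a unique positive minimizer
$\phi$, which is smooth, radial and nonincreasing \cite{Lieb}. It
satisfies
\begin{equation}
-\tfrac12\nabla^2\phi+V\phi=0,\qquad V=\tfrac12r^2+\rho-\mu,\qquad
\rho=\phi^2. \label{ground}
\end{equation}
We linearize (\ref{gp}) with
$\psi=e^{-i\mu t}[\phi+ue^{-i\omega t}-v^*e^{i\omega t}]$ and separate
a spherical harmonic of degree $l$. If $q$ and $p$ are the radial parts
of $u+v$ and $\omega(u-v)$, the Bogoliubov equations become
\begin{equation}
L_-q=p,\qquad L_+p=\omega^2q, \label{bog}
\end{equation}
\begin{equation}
L_-=-\frac12\frac{d^2}{dr^2}-\frac1r\frac{d}{dr}+\frac{\lambda}{2r^2}+V,
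\qquad L_+=L_-+2\rho.
\end{equation}
We allow any real $l\geq0$, take all functions real, and write
\begin{equation}
(F,G)=\int_0^\infty FG\,r^2dr,\qquad
\langle F\rangle=\int_0^\infty F\rho\,r^2dr .
\end{equation}

For $\lambda=0$ the operator $L_-$ has the positive zero mode $\phi$,
and is therefore nonnegative. For $\lambda>0$ both $L_\pm$ are
strictly positive, with compact inverses given by positive kernels.
The frequencies are
\begin{equation}
\omega_{n,l}^2=\min_{\dim E=n+1}\ \max_{q\in E}\
\frac{(q,L_-q)}{(q,L_+^{-1}q)}, \label{minmax}
\end{equation}
so they are nondecreasing in $\lambda\geq0$. For $\lambda>0$ we apply
the Perron--Frobenius theorem \cite{Krein} to $L_-^{-1}L_+^{-1}$. It
shows that the lowest mode has $p,q>0$ for $r>0$, and that no other
mode has this property.

At the origin $\phi$, $r^{-l}p$ and $r^{-l}q$ are smooth even
functions, because the remaining local solutions behave as $r^{-l-1}$
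and have infinite energy. Since $V\to\infty$, the usual comparison
argument shows that $\phi$, $p$, $q$ and their derivatives decay faster
than any exponential. These facts make all the boundary terms below
vanish.

It is convenient to factor out the condensate, as in \cite{Fetter}.
With $q=\phi f$ and $p=\phi h$, equations (\ref{bog}) read
\begin{align}
(\rho r^2f')'&=\rho\,(\lambda f-2r^2h), \label{eqf}\\
(\rho r^2h')'&=\rho\,(\lambda h+4r^2\rho h-2\omega^2r^2f). \label{eqh}
\end{align}
Put $\Gamma=f'^2+\lambda f^2/r^2$. Multiplying (\ref{eqf}) by $Ff$,
where $F$ is a smooth function of polynomial growth, and integrating,
we find
\begin{equation}
\langle Ffh\rangle=\tfrac12\langle F\Gamma+F'ff'\rangle,
\qquad\mbox{in particular}\qquad
I\equiv\langle fh\rangle=\tfrac12\langle\Gamma\rangle. \label{parts}
\end{equation}

By Hardy's inequality the quadratic forms of $L_\pm$ have a domain
independent of $\lambda$, and they are affine in $\lambda$. Analytic
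perturbation theory \cite{Kato} then shows that each $\omega_{n,l}$ is
continuous and piecewise analytic for $\lambda>0$. Away from isolated
points its derivative is given by the Hellmann--Feynman formula for
(\ref{minmax}),
\begin{equation}
\frac{\partial\omega^2}{\partial\lambda}
=\frac1{2I}\Bigl\langle\frac{h^2+\omega^2f^2}{r^2}\Bigr\rangle.
\label{hf}
\end{equation}

We shall make repeated use of an elementary sign rule. If $Z$ tends to
zero at both ends of an interval, and $Z'$ is first nonnegative and
then nonpositive, then $Z\geq0$ in that interval.

\section{\bf Nodeless Solutions to Bogoliubov Equations}

The simplest case is $l=1$. Define
\begin{equation}
\chi=-\frac{\phi'}{r},\qquad \sigma=\frac{\chi}{\phi},\qquad
\kappa=-\frac{\rho'}{r}=2\rho\sigma.
\end{equation}
Differentiation of (\ref{ground}) gives
\begin{equation}
-\tfrac12\chi''-\frac2r\chi'+(V+2\rho)\chi=\phi. \label{eqchi}
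\end{equation}
Since $\chi\geq0$, the strong maximum principle implies $\chi>0$,
also at the origin. Equations (\ref{ground}) and (\ref{eqchi}) say that
$f=r$, $h=r\sigma$ solve (\ref{eqf}) and (\ref{eqh}) with $l=1$ and
$\omega=1$. This is the dipole mode. It is positive, so
$\omega_{0,1}=1$. In terms of $\sigma$, equation (\ref{eqchi}) is
\begin{equation}
\sigma''+\frac4r\sigma'-2r\sigma\sigma'=2(\sigma^2+\kappa-1).
\label{eqsigma}
\end{equation}

Consider next the lowest mode for any $l>0$, and let $T=h/f>0$. From
(\ref{eqf}) and (\ref{eqh}),
\begin{equation}
(\rho r^2f^2T')'=2\rho r^2f^2\,[T^2+2\rho T-\omega^2]. \label{eqT}
\end{equation}
Suppose that $T'<0$ somewhere, and take a maximal interval on which
this holds. The function $\rho r^2f^2T'=r^2(qp'-q'p)$ tends to zero at
both ends of the interval, and the bracket in (\ref{eqT}) decreases
inside it. The sign rule gives $T'\geq0$ there, a contradiction. Hence
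$T$ is nondecreasing. Now (\ref{eqf}) reads
$(\rho r^2f')'=\rho f(\lambda-2r^2T)$, and the sign rule yields
\begin{equation}
f'\geq0. \label{fup}
\end{equation}

For the dipole mode $T=\sigma$. If $\sigma$ reached the value $1$, the
bracket in (\ref{eqT}) would be positive from that point on, and the
nonnegative function $\rho r^2f^2T'$ could not tend to zero. Therefore
\begin{equation}
\sigma'\geq0,\qquad 0<\sigma(0)\leq\sigma<1. \label{sigma}
\end{equation}

The modes with $l>1$ involve one more function of the profile,
\begin{equation}
\Theta=\sigma^2-\frac{\sigma'}{r}=\sigma\eta,\qquad
\eta=-\frac{\chi'}{r\chi}.
\end{equation}
We do not need $\Theta$ to be positive or monotone everywhere. We
claim only that {\it $\Theta$ is nondecreasing wherever it is
positive}. By (\ref{sigma}) it suffices to prove this for $\eta$.
Equations (\ref{ground}) and (\ref{eqchi}) can be written as
\begin{equation}
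2V=r^2\sigma\eta-3\sigma,\qquad
2V+\frac{2(\kappa-1)}{\sigma}=r^2\eta^2-r\eta'-5\eta. \label{riccati}
\end{equation}
Eliminating $V$ gives the first of the following relations. The second
results from differentiating the second equation in (\ref{riccati}),
with $(V+2\rho)'=r(1-3\kappa)$ and $\sigma'=r\sigma(\sigma-\eta)$:
\begin{align}
r\eta'&=\frac{2(1-\kappa)}{\sigma}+3\sigma-5\eta-r^2\eta(\sigma-\eta),
\label{eta1}\\
(\chi^2r^6\eta')'&=2\chi^2r^6\,\Xi,\qquad
\Xi=\eta^2+\frac{\eta}{\sigma}+3\kappa-2. \label{eta2}
\end{align}
Moreover $\kappa'=-r\kappa(\sigma+\eta)$, because $\kappa=2\phi\chi$.

Assume that $\eta>0$ and $\eta'<0$ at some point. Let $(r_1,r_2)$ be
the maximal interval around it on which $\eta'<0$, so that
$Z=\chi^2r^6\eta'$ tends to zero at both ends. Let $(r_1,r_3)$ be the
part of this interval where $\eta>0$. In that part $\eta^2$,
$\eta/\sigma$ and $\kappa$ all decrease, and so does $\Xi$. Since $Z$
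starts from zero and is negative, $\Xi<0$ throughout $(r_1,r_3)$. Thus
$Z$ decreases there and cannot tend to zero at $r_3$. It follows that
$r_3<r_2$ and $\eta(r_3)=0$. Then $\Xi(r_3)\leq0$ means
$\kappa(r_3)\leq2/3$, and (\ref{eta1}) gives $\eta'(r_3)>0$. This
contradicts $r_3<r_2$, and the claim is proved.

We now take the lowest mode for a real $l>1$ and compare it with its
hydrodynamic form. Write
\begin{equation}
f=r^lg,\qquad h=r^l\sigma j,\qquad W=\rho\sigma r^{2l+2},\qquad
y=-\frac{W}{\sigma}g',\qquad z=-W\sigma j'.
\end{equation}
The functions $g$ and $j$ are positive, while $y$ and $z$ vanish at
the origin and at infinity. For any function $k$,
\begin{equation}
\phi^{-1}L_-(\phi r^lk)=r^l\Bigl[-\tfrac12k''
-\Bigl(\frac{l+1}{r}-r\sigma\Bigr)k'+l\sigma k\Bigr]. \label{gauge}
\end{equation}
By (\ref{eqsigma}), the bracket for $k=\sigma$ equals
$1+(l-1)\Theta-2\rho\sigma$. Using (\ref{gauge}) with $k=g$ and
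$k=\sigma j$, the Bogoliubov equations become
\begin{align}
y'&=2W(j-lg), \label{eqy}\\
z'&=2W\,[\omega^2g-j-(l-1)\Theta j]. \label{eqz}
\end{align}

Following the notation of \cite{Stringari}, define $\beta$ by
$\omega^2=l+l(l-1)\beta$. We first need $\beta>0$. Multiply
(\ref{eqy}) by $g$ and (\ref{eqz}) by $j$, and integrate, using
$W\Theta=-\frac12r^{2l+1}(\rho\sigma^2)'$ in the second case:
\begin{align}
\int Wgj\,dr&=\int W\Bigl[lg^2+\frac{g'^2}{2\sigma}\Bigr]dr,\\
\omega^2\int Wgj\,dr&=\int W\Bigl[j^2
+\frac\sigma2\Bigl(j'+\frac{l-1}{r}j\Bigr)^2
+\frac{(\lambda-2)\sigma}{2r^2}j^2\Bigr]dr.
\end{align}
As $\lambda>2$, the product of the right-hand sides exceeds
$l\int Wg^2dr\int Wj^2dr$. The Schwarz inequality then gives
$\omega^2>l$, that is, $\beta>0$.

The function $g$ drops out of the combination $\Phi=z+\omega^2y/l$.
Indeed, (\ref{eqy}) and (\ref{eqz}) give
\begin{equation}
\Phi'=2(l-1)Wj\,(\beta-\Theta).
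\end{equation}
Since $\beta>0$ and $\Theta$ is nondecreasing where it is positive,
$\beta-\Theta$ is first nonnegative and then nonpositive. By the sign
rule $\Phi\geq0$. We now substitute $j=lg+y'/(2W)$ and
$g'=-\sigma y/W$ into the definition of $z$, and obtain a second-order
equation for $y$,
\begin{equation}
-\frac{W\sigma}{2}\Bigl(\frac{y'}{W}\Bigr)'
+\Bigl(l\sigma^2+\frac{\omega^2}{l}\Bigr)y=\Phi\geq0.
\end{equation}
At a negative minimum of $y$ the left-hand side would be negative.
Hence $y\geq0$, or $g'\leq0$. Together with (\ref{fup}) this says that
\begin{equation}
0\leq f'\leq\frac{l}{r}\,f \qquad(l\geq1), \label{shape}
\end{equation}
the case $l=1$ being evident from $f=r$. Both halves of (\ref{main1})
follow from this estimate.

For the lower bound, (\ref{parts}) and (\ref{shape}) give
$2I\leq l(2l+1)\langle f^2/r^2\rangle$. Since $d\lambda=(2l+1)dl$,
formula (\ref{hf}) yields
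\begin{equation}
\frac{\partial\omega^2}{\partial l}
>\frac{(2l+1)\omega^2}{2I}\Bigl\langle\frac{f^2}{r^2}\Bigr\rangle
\geq\frac{\omega^2}{l}.
\end{equation}
Thus $\omega_{0,l}^2/l$ is strictly increasing for $l\geq1$, which
proves the first inequality in (\ref{main1}).

For the upper bound we label the lowest modes of angular momenta $l$
and $l+1$ by the indices $1$ and $2$. Introduce
\begin{equation}
D_+=\frac{d}{dr}-\frac lr,\qquad D_-=\frac{d}{dr}+\frac{l+2}{r},\qquad
\xi=D_+f_1,\qquad \zeta=D_-f_2 .
\end{equation}
By (\ref{shape}), $\xi\leq0$ and $\zeta>0$. We have
$(F,D_+G)=-(D_-F,G)$, and the kinetic parts of $L_\pm^{(l)}$ and
$L_\pm^{(l+1)}$ are $-\frac12D_-D_+$ and $-\frac12D_+D_-$. Therefore
\begin{equation}
L_\pm^{(l+1)}r=rL_\pm^{(l)}-D_+,\qquad
L_-^{(l+1)}D_+=D_+L_-^{(l)}-V',\qquad
L_-^{(l)}D_-=D_-L_-^{(l+1)}-V'. \label{comm}
\end{equation}
Let $X=(p_2,rq_1)>0$ and $Y=(q_2,rp_1)$. The first relation in
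(\ref{comm}), taken between $q_2,q_1$ and between $p_2,p_1$, gives
\begin{equation}
(q_2,D_+q_1)=Y-X,\qquad (p_2,D_+p_1)=\omega_1^2X-\omega_2^2Y.
\label{XY}
\end{equation}
For the other two relations we use $V'=r+\rho'$ and
$2\rho D_\pm(\phi f)=2\rho\phi D_\pm f+\rho'\phi f$. The terms in
$\rho'$ cancel, and we find
\begin{align}
\omega_2^2(q_2,D_+q_1)&=(p_2,L_+D_+q_1)=(p_2,D_+p_1)-X-P,\\
\omega_1^2(q_2,D_+q_1)&=-(p_1,L_+D_-q_2)=(p_2,D_+p_1)+Y-Q,
\end{align}
where $P=-2\langle\rho h_2\xi\rangle\geq0$ and
$Q=2\langle\rho h_1\zeta\rangle$. With (\ref{XY}) and
$\Sigma=\omega_1^2+\omega_2^2-1$, these equations become
$P=\Sigma X-2\omega_2^2Y$ and $Q=2\omega_1^2X-\Sigma Y$. Eliminating
$Y$,
\begin{equation}
(4\omega_1^2\omega_2^2-\Sigma^2)\,X=2\omega_2^2Q-\Sigma P.
\label{exact}
\end{equation}

It remains to compare $Q$ with $P$. Equation (\ref{eqf}) gives
$h_1=-\frac12D_-\xi+r\sigma f_1'$ and
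$h_2=-\frac12D_+\zeta+r\sigma f_2'$. Since
$(\rho^2)'=-4r\sigma\rho^2$, it follows that
\begin{equation}
\rho^2r^2(h_1\zeta+h_2\xi)=-\tfrac12(\rho^2r^2\xi\zeta)'
+\rho^2r^2\sigma\,[\,lf_1\zeta-(l+2)f_2\xi\,].
\end{equation}
The last bracket is positive, so integration gives $Q>P\geq0$. Also
$2\omega_2^2>\Sigma$, because $\omega_2\geq\omega_1$. Hence the
right-hand side of (\ref{exact}) is positive, and
$\Sigma<2\omega_1\omega_2$. This is the inequality
$(\omega_2-\omega_1)^2<1$, and the proof of (\ref{main1}) is complete.

\section{\bf Arbitrary Solutions to Bogoliubov Equations}

Modes with nodes do not obey (\ref{shape}), and we treat them with a
virial identity. Take any mode with $\lambda>0$ and define
\begin{equation}
\tau=h^2+\omega^2f^2,\qquad M=\mu+\omega,\qquad
x=\frac{\langle\tau\rangle}{MI}.
\end{equation}
Since $\tau\geq2\omega fh$, we have $2\omega I\leq\langle\tau\rangle$,
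that is, $2\omega\leq xM$. Equations (\ref{bog}) give
\begin{equation}
(p,L_+p)+\omega^2(q,L_-q)=2\omega^2I. \label{energy}
\end{equation}
Using $L_\pm\geq\lambda/(2r^2)$ in (\ref{energy}) and inserting the
result into (\ref{hf}), we obtain the upper bound in (\ref{main2}).
Using instead $L_\pm\geq r^2/2-\mu$, we get
\begin{equation}
\langle r^2\tau\rangle\leq2\mu\langle\tau\rangle+4\omega^2I
\leq2M\langle\tau\rangle. \label{moment}
\end{equation}
The Schwarz inequality and (\ref{hf}) then imply
\begin{equation}
\frac{\partial\omega^2}{\partial\lambda}\geq
\frac{\langle\tau\rangle^2}{2I\langle r^2\tau\rangle}\geq\frac x4.
\label{hfx}
\end{equation}
The bound $x\geq2\omega/M$ deteriorates as $\mu$ grows. To replace it
by one that does not, we need two estimates of the profile.

The first concerns its slope. Equation (\ref{eqsigma}) is equivalent to
$\rho r(1-\kappa)=-\frac12[\rho(r\sigma)']'-\rho\sigma'$. We integrate
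it from $r$ to infinity and use (\ref{sigma}):
\begin{equation}
\frac{\rho^2}{2}=\int_r^\infty\!\rho\,t\,dt-\frac\rho2(r\sigma)'
+\int_r^\infty\!\rho\sigma'dt
\leq\frac{\rho}{2\sigma}-\frac{\rho\sigma}{2}+\rho(1-\sigma).
\end{equation}
In the first integral we wrote $\rho t=-\rho'/(2\sigma)$.
Multiplication by $4\sigma/\rho$ gives
\begin{equation}
0<\kappa\leq2+4\sigma-6\sigma^2\leq\tfrac83. \label{kappa}
\end{equation}

The second estimate concerns the height of the profile. We test the
nonnegative operator $L_-^{(0)}$ on the function equal to
$t^{-1}\sin[\pi(t-r)/d]$ for $r<t<r+d$ and to zero elsewhere. Since
$\rho$ decreases, this yields
$\pi^2/d^2+(r+d)^2+2\rho(r)-2\mu\geq0$. With
$(r+d)^2\leq\frac43r^2+4d^2$ and $d^2=\pi/2$ we find
\begin{equation}
\rho\geq\mu-\tfrac23r^2-2\pi,\qquad\mbox{hence}\qquad
r^2+2\rho-\mu\geq r^2+\tfrac32\rho-\mu\geq\tfrac12\mu-3\pi.
\label{height}
\end{equation}

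We now derive the virial identity. The operator $S=r\,d/dr+3/2$ is
antisymmetric, and $L_-S-SL_-=2L_--2V-rV'$. Furthermore
$2\rho Sq=2\rho r\phi f'+(3\rho+r\rho')q$. Therefore
\begin{equation}
0=\omega^2(q,Sq)=(p,L_+Sq)
=2\langle h^2\rangle-\langle(2r^2-2\mu-\rho)fh\rangle
+2\langle\rho rf'h\rangle. \label{vir0}
\end{equation}
From (\ref{bog}),
$\langle h^2\rangle=\omega^2\langle f^2\rangle-2\langle\rho fh\rangle$.
From (\ref{eqf}) and an integration by parts,
\begin{equation}
2\langle\rho rf'h\rangle
=\int_0^\infty\Bigl[-\frac{[(\rho r^2f')^2]'}{2r}
+\frac\lambda2\rho^2r(f^2)'\Bigr]dr
=-\tfrac12\langle\rho\Gamma\rangle+\lambda\langle\kappa f^2\rangle.
\end{equation}
We insert both expressions into (\ref{vir0}) and apply (\ref{parts})
with $F=2r^2-2\mu+3\rho$. The result is
\begin{equation}
\langle(r^2+2\rho-\mu)\Gamma\rangle
=\langle(2\omega^2+\lambda\kappa)f^2\rangle
-\langle(2-\tfrac32\kappa)\,rff'\rangle. \label{virial}
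\end{equation}

By (\ref{height}) the left-hand side is at least $(\mu-6\pi)I$. On the
right-hand side $|2-\frac32\kappa|\leq2$ by (\ref{kappa}), and
(\ref{parts}) and (\ref{moment}) give
\begin{equation}
\langle f^2\rangle\leq\frac{xMI}{\omega^2},\qquad
\langle r^2f^2\rangle\leq\frac{2xM^2I}{\omega^2},\qquad
\langle f'^2\rangle\leq2I.
\end{equation}
The Schwarz inequality thus turns (\ref{virial}) into
\begin{equation}
\mu-6\pi\leq\Bigl(2+\frac{8\lambda}{3\omega^2}\Bigr)xM
+\frac{4M\sqrt x}{\omega}.
\end{equation}
From $2\omega\leq xM$ we have $\omega+6\pi\leq(\frac12+3\pi/\omega)xM$.
We add this to the last inequality, divide by $M$, and use
$4\sqrt x/\omega\leq\frac12+8x/\omega^2$. The chemical potential then
disappears:
\begin{equation}
\frac12\leq x\Bigl(\frac52+\frac{3\pi}{\omega}
+\frac{8\lambda}{3\omega^2}+\frac{8}{\omega^2}\Bigr).
\end{equation}
Finally, (\ref{hfx}) and $24\pi\omega\leq38(\omega^2+1)$ give
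\begin{equation}
\frac{\partial\omega^2}{\partial\lambda}\geq
\frac{\omega^2}{20\omega^2+24\pi\omega+\frac{64}{3}\lambda+64}\geq
\frac{\omega^2}{58\omega^2+22\lambda+102},
\end{equation}
which completes the proof of (\ref{main2}).

To deduce (\ref{main3}), note that the last expression increases with
$\omega$. For real $l\geq1$ we know that
$\omega_{n,l}^2\geq\omega_{0,l}^2\geq l$, and so
\begin{equation}
\frac{\partial\omega^2}{\partial l}\geq
\frac{l(2l+1)}{22l^2+80l+102}\geq\frac1{68}.
\end{equation}
Only the step from $l=0$ to $l=1$ remains. If $\omega_{n,0}^2<0.99$,
then (\ref{main3}) follows from $\omega_{n,1}^2\geq1$. Otherwise
$\omega^2\geq0.99$ for $0<\lambda<2$, and by convexity of the integrand
\begin{equation}
\omega_{n,1}^2-\omega_{n,0}^2\geq
\int_0^2\frac{0.99\,d\lambda}{160+22\lambda}\geq\frac{1.98}{182}
>\frac1{100}.
\end{equation}

\section{\bf Exact Spectrum versus Hydrodynamic Spectrum}

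The two spectra (\ref{limits}) turn the two sides of (\ref{main1}) into
equalities. To conclude that our bounds are optimal, we check that the
exact surface frequencies do approach these limits.

When $Na/\tilde l\to0$ we have $\mu\to3/2$. Comparison with the
oscillator gives $L_\pm\geq l+3/2-\mu$, so (\ref{energy}) implies
$\omega_{0,l}\geq l+3/2-\mu$. On the other hand (\ref{main1}) gives
$\omega_{0,l}\leq l$. Hence $\omega_{0,l}\to l$, and the constant on
the right of (\ref{main1}) cannot be lowered.

When $Na/\tilde l\to\infty$ we have $\mu\to\infty$. Formula
(\ref{minmax}) and the Schwarz inequality give
$\omega_{0,l}^2\leq(\tilde q,L_-\tilde q)(\tilde p,L_+\tilde p)/
(\tilde p,\tilde q)^2$ for any trial pair. The choice
$\tilde q=r^l\phi$, $\tilde p=r^l\chi$ reproduces the sum rule bound of
\cite{Stringari}, which for $l>1$ we combine with $\sigma^2\leq\sigma$:
\begin{equation}
0<\beta\leq\frac{\int\rho\sigma^2r^{2l}dr}{\int\rho r^{2l}dr}
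\leq\Bigl(l-\frac12\Bigr)\frac{\int\rho r^{2l-2}dr}{\int\rho r^{2l}dr}.
\end{equation}
By (\ref{height}) the denominator is at least a constant times
$\mu^{l+3/2}$ for large $\mu$. Also $\rho<\mu$, because $V(0)<0$ by
(\ref{riccati}). Splitting the last numerator at $r=\sqrt\mu$, we find
$\beta=O(1/\mu)$. Hence $\omega_{0,l}^2\to l$, and the factor on the
left of (\ref{main1}) cannot be raised.

The hydrodynamic formula therefore gives the smallest possible
splitting of the surface modes. For any finite interaction,
$\omega_{0,l+1}^2-\omega_{0,l}^2>\omega_{0,l}^2/l\geq1$ when $l\geq1$,
and $1$ is the hydrodynamic value. The ratio $\omega_{0,l}^2/l$ and the
difference $l-\omega_{0,l}$, which measure the departure from the two
limits, both increase strictly with $l$. A single surface frequency,
for instance that of the quadrupole mode, then brackets all the higher
ones without any knowledge of $N$ or $a$:
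\begin{equation}
\sqrt{l/k}\;\omega_{0,k}<\omega_{0,l}<\omega_{0,k}+l-k,
\qquad 1\leq k<l.
\end{equation}

Our results disprove the conjecture of \cite{Camacho}. By
(\ref{main3}), no branch is independent of $l$ for any positive
scattering length, and the splitting of the squared frequencies does
not even become small. The disagreement has two sources. The
fourth-order equation of \cite{Camacho} is built on the Thomas--Fermi
density, which does not solve (\ref{ground}). In addition, its
frequencies are selected by cancelling one coefficient of a recurrence
relation, whereas the spectrum is fixed by the decay of $u$ and $v$ at
large distances.

For the branches with $n\geq1$ our result falls short of a sharp law.
When $l\geq1$ and $\omega\leq l$, the two sides of (\ref{main2}) differ
by a bounded factor, so the order of magnitude of the splitting is
determined uniformly in the interaction. We have not found the best
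constants. In both spectra (\ref{limits}) the difference
$\omega_{n,l+1}^2-\omega_{n,l}^2$ is at least $1$, and we conjecture
that (\ref{main3}) holds in the form
$\omega_{n,l+1}^2-\omega_{n,l}^2\geq1$. This has been proved here only
for $n=0$.

\end{document}
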